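\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\partial\mathbb{D}}

\title{\bf \Large{Inner Functions, Poisson Kernels and the Central Limit Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of the Central Limit Theorem of Ivrii and Urba\'nski for inner functions $F$ with $F(0)=0$, including the positivity of the variance when $F$ has infinite degree. The proof uses no spectral theory. It rests on two facts: the transfer operator sends Poisson kernels to Poisson kernels, and $F$ contracts the quantity $|z|/(1-|z|)$ by a definite factor. H\"older continuous functions and Sobolev multipliers are handled by a single argument, which applies to every function in $W^{1/p,p}(\T)$ with $2 \le p<\infty$.
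\end{abstract}

\section{Introduction}

A holomorphic map $F:\D\to\D$ is an {\em inner function} if its radial limits are unimodular almost everywhere. It is {\em centered} if $F(0)=0$. In this case, the radial limits define a map of the unit circle, also denoted by $F$, which preserves the normalized Lebesgue measure $m$. For an observable $h:\T\to\mathbb R$, we are interested in the fluctuations of the Birkhoff sums
$$
S_nh=h+h\circ F+\dots+h\circ F^{\circ(n-1)}
$$
around their mean $n\overline h$, where $\overline h=\int h\,dm$. Unless indicated otherwise, integrals and $L^p$ norms are taken over $(\T,m)$, and functions that agree a.e.~are identified.

\subsection{The Central Limit Theorem for Centered Inner Functions}

For $2\le p<\infty$, the Sobolev space $W^{1/p,p}$ consists of the functions $h\in L^p$ for which
$$
[h]_p^p:=\iint\frac{|h(\xi)-h(\zeta)|^p}{|\xi-\zeta|^2}\,dm(\xi)\,dm(\zeta)<\infty .
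$$
We prove:

\begin{theorem}
\label{main}
Let $F$ be a centered inner function which is not a rotation, and let $h\in W^{1/p,p}$ be real-valued, where $2\le p<\infty$.

{\em (i)} The limit $\sigma^2(h)=\lim_{n\to\infty}\frac1n\|S_nh-n\overline h\|_2^2$ exists and is finite, and
$$
\frac{S_nh-n\overline h}{\sqrt n}\ \longrightarrow\ \mathcal N\bigl(0,\sigma^2(h)\bigr)
$$
in distribution on the probability space $(\T,m)$.

{\em (ii)} If $F$ is not a finite Blaschke product, then $\sigma^2(h)>0$ unless $h$ is constant.
\end{theorem}

As usual, $\mathcal N(0,0)$ is the point mass at $0$. Rotations have to be left out, as the identity map shows. Theorem \ref{main} contains the result of O.~Ivrii and M.~Urba\'nski \cite[Theorem 1.2]{IU}, which makes the same assertions for two classes of observables:

\begin{itemize}
\item {\em Multipliers of $W^{1/2,2}$.} By Parseval's identity, $[h]_2^2=\sum_k|k|\,|\hat h(k)|^2$, so our space $W^{1/2,2}$ is the one used in \cite{IU}. A multiplier $h$ lies in this space since $h=h\cdot{\bf 1}$.

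\item {\em H\"older continuous functions.} If $h\in C^\alpha$ with $0<\alpha\le1$, the integrand in $[h]_p^p$ is $O(|\xi-\zeta|^{\alpha p-2})$. Hence $h\in W^{1/p,p}$ as soon as $p>1/\alpha$.
\end{itemize}

The proof is organized around the inequality
$$
\frac{|F(z)|}{1-|F(z)|}\le\theta\cdot\frac{|z|}{1-|z|},\qquad \theta<1,
$$
which we use twice. In Section \ref{sec:clt}, we apply it to the poles of Poisson kernels to obtain exponential decay of correlations, from which (i) follows. In Section \ref{sec:variance}, we apply it to mean oscillations to see that the equation $h=v\circ F-v$ forces $F$ to have finite Dirichlet integral, from which (ii) follows. Apart from basic facts about harmonic functions, we only quote the Schwarz--Pick lemma, L\'evy's continuity theorem and Frostman's theorem.

\subsection{Notes and References}

\paragraph*{Spectral methods.} The proof in \cite{IU} starts from estimates on the essential spectra of composition operators on weighted Bergman spaces. Duality then gives a spectral gap for the transfer operator on Sobolev and H\"older spaces. The positivity of the variance is derived from the regularity of eigenfunctions of weighted composition operators, using Aleksandrov--Clark measures. J.~Aaronson and M.~Nadkarni \cite{AN} obtained spectral gaps on weighted Hilbert spaces and a conditional Central Limit Theorem by perturbing the transfer operator. Both papers contain other results that we do not revisit, such as the equilibrium measures and orbit counting theorems of \cite{IU}.

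\paragraph*{Linear combinations of iterates.} A.~Nicolau and O.~Soler i Gibert \cite{NS} proved a Central Limit Theorem for the sums $\sum a_nF^{\circ n}$. Y.~Chen, X.~Fu, Z.~Lin and Y.~Qiu \cite{CFLQ} found a short martingale proof of that theorem, and P.~Kumar and R.~Tripathi \cite{KT} used the same martingale for the Law of the Iterated Logarithm. These works concern the observable $h(z)=z$. It is an eigenfunction of the transfer operator, so the decay of correlations and the variance are explicit.

\paragraph*{Sources of the ideas.} The identity (\ref{eq:kernel}) below is classical, see \cite{nordgren}. The idea of deriving exponential mixing on the circle from Schwarz lemma bounds on orbits in the disk is due to Ch.~Pommerenke \cite{pom}; see \cite{EFRS} for a recent generalization. Smoothing the observable at a scale that depends on $n$ is a standard device. The decomposition (\ref{eq:gordin}) is M.~Gordin's \cite{gordin}, and Lemma \ref{martingale-clt} is a case of the martingale Central Limit Theorem of Billingsley and Ibragimov \cite{billingsley, ibragimov}, which we prove for completeness. In Section \ref{sec:variance}, we use J.~E.~Littlewood's subordination argument \cite{littlewood}, and the function $\varphi_f$ is an $L^p$ version of the quantity in Garsia's norm on BMO. The final step, which combines the area formula with Frostman's theorem, also appears in \cite[Section 4.3]{IU}.

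\section{Background on Poisson Kernels}

From now on, $F$ is a centered inner function which is not a rotation.

\subsection{The Transfer Operator}

For $z\in\D$ and $\xi\in\T$, let $P_z(\xi)=(1-|z|^2)/|\xi-z|^2$ be the Poisson kernel. If $u$ is the harmonic extension of a continuous function $g$, then $u\circ F$ is a bounded harmonic function with radial limits $g\circ F$ a.e. Therefore,
\begin{equation}
\label{eq:harmonic}
\int (g\circ F)\,P_z\,dm=\int g\,P_{F(z)}\,dm .
\end{equation}
In other words, $F$ pushes the measure $P_z\,dm$ forward to $P_{F(z)}\,dm$, so (\ref{eq:harmonic}) holds for all $g\in L^1$. The case $z=0$ is the invariance of $m$.

The {\em transfer operator} $L:L^1\to L^1$ assigns to $f$ the density of the push-forward of $f\,dm$:
$$
\int Lf\cdot g\,dm=\int f\cdot(g\circ F)\,dm,\qquad g\in L^\infty .
$$
As $m$ is invariant, $\|Lf\|_p\le\|f\|_p$ for $1\le p\le\infty$ and $L(f\circ F)=f$. By (\ref{eq:harmonic}),
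\begin{equation}
\label{eq:kernel}
LP_z=P_{F(z)} .
\end{equation}

\subsection{Two Elementary Estimates}

It is convenient to label circles in the disk by a parameter $t\in(0,\infty)$, setting
$$
r_t=\frac{t}{1+t},\qquad\text{so that}\qquad t=\frac{r_t}{1-r_t}.
$$

\begin{lemma}
\label{schwarz}
Let $\theta=(1+|F'(0)|)/2<1$. For every $z\in\D$,
$$
\frac{|F(z)|}{1-|F(z)|}\le\theta\cdot\frac{|z|}{1-|z|}.
$$
Equivalently, $F$ maps the disk $\{|z|\le r_t\}$ into $\{|w|\le r_{\theta t}\}$ for every $t>0$.
\end{lemma}

\begin{proof}
Put $a=|F'(0)|<1$ and $r=|z|$. The Schwarz--Pick lemma for $F(z)/z$ gives $|F(z)|\le s:=r(r+a)/(1+ar)$. Since $1-s=(1-r^2)/(1+ar)$,
$$
\frac{s}{1-s}=\frac{r+a}{1+r}\cdot\frac{r}{1-r}\le\frac{1+a}{2}\cdot\frac{r}{1-r}. \qedhere
$$
\end{proof}

The regularity of the observable will enter only through the next estimate:

\begin{lemma}
\label{regularity}
If $h\in W^{1/p,p}$, then for every $t>0$,
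$$
\iint|h(\xi)-h(\zeta)|^p\,P_{r_t\zeta}(\xi)\,dm(\xi)\,dm(\zeta)\le\frac{2[h]_p^p}{t}.
$$
\end{lemma}

\begin{proof}
For $r=r_t$, we have
$$
P_{r\zeta}(\xi)=\frac{1-r^2}{(1-r)^2+r|\xi-\zeta|^2}\le\frac{2}{t\,|\xi-\zeta|^2}. \qedhere
$$
\end{proof}

\section{Decay of Correlations and the Central Limit Theorem}
\label{sec:clt}

In this section, we prove part (i) of Theorem \ref{main}.

\subsection{Iterating the Transfer Operator}

For $f\in L^1$, let $f_t(\zeta)=\int fP_{r_t\zeta}\,dm$ be the value of its harmonic extension at $r_t\zeta$.

\begin{lemma}
\label{decay}
If $f\in L^p$ with $1\le p<\infty$, then for all $n\ge0$ and $t>0$,
$$
\|L^nf-\overline f\|_p\le\|f-f_t\|_p+2\theta^nt\,\|f\|_1 .
$$
\end{lemma}

\begin{proof}
The symmetry $P_{r\zeta}(\xi)=P_{r\xi}(\zeta)$ lets us write $f_t=\int f(\xi)P_{r_t\xi}\,dm(\xi)$, a superposition of Poisson kernels. By (\ref{eq:kernel}) and Fubini's theorem,
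$$
L^nf_t-\overline f=\int f(\xi)\,\bigl(P_{F^{\circ n}(r_t\xi)}-1\bigr)\,dm(\xi).
$$
The Fourier expansion of $P_w$ shows that $\|P_w-1\|_\infty\le2|w|/(1-|w|)$. For $w=F^{\circ n}(r_t\xi)$, this is at most $2\theta^nt$ by Lemma \ref{schwarz}. Thus $\|L^nf_t-\overline f\|_\infty\le2\theta^nt\,\|f\|_1$. It remains to note that $\|L^n(f-f_t)\|_p\le\|f-f_t\|_p$.
\end{proof}

\begin{corollary}
\label{decay2}
{\em (i)} If $f\in L^1$, then $\|L^nf-\overline f\|_1\to0$.

{\em (ii)} If $h\in W^{1/p,p}$, then $\|L^nh-\overline h\|_p=O(\theta^{n/(2p)})$.
\end{corollary}

\begin{proof}
Take $t=\theta^{-n/2}$ in Lemma \ref{decay}. For (i), recall that $f_t\to f$ in $L^1$ as $t\to\infty$. For (ii), Jensen's inequality and Lemma \ref{regularity} give $\|h-h_t\|_p^p\le2[h]_p^p/t$.
\end{proof}

\subsection{Gordin's Decomposition}

We first treat observables in the kernel of $L$.

\begin{lemma}
\label{martingale-clt}
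Suppose $d\in L^2$ is real-valued and $Ld=0$. Set $\sigma=\|d\|_2$. Then $\|S_nd\|_2^2=n\sigma^2$ and $S_nd/\sqrt n\to\mathcal N(0,\sigma^2)$ in distribution.
\end{lemma}

\begin{proof}
For $k\ge1$, we have $\int d\cdot(d\circ F^{\circ k})\,dm=\int L^kd\cdot d\,dm=0$, which gives the first assertion. For $\tau\in\mathbb R$ and $k\ge0$, put $e_k=\exp(i\tau S_kd)$ and $\chi_k=\int e_k\,dm$. Below, $o(\cdot)$ refers to $\tau\to0$ and is uniform in $k$.

\medskip

{\em Step 1.} We claim that
\begin{equation}
\label{eq:decouple}
\int d^2\cdot(e_k\circ F)\,dm=\sigma^2\chi_k+o(1).
\end{equation}
Fix an integer $j\ge1$ and a number $M>0$. After cancellation, $S_kd\circ F-S_kd\circ F^{\circ j}$ has at most $2j$ terms, so its $L^1$ norm is at most $2j\sigma$. Hence,
$$
\int d^2\,\bigl|e_k\circ F-e_k\circ F^{\circ j}\bigr|\,dm\le2j\sigma M|\tau|+2\int_{\{d^2>M\}}d^2\,dm .
$$
On the other hand, by the definition of $L$,
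$$
\biggl|\int d^2\cdot(e_k\circ F^{\circ j})\,dm-\sigma^2\chi_k\biggr|\le\|L^j(d^2)-\sigma^2\|_1 .
$$
In view of Corollary \ref{decay2}(i), the claim follows by taking $j$ and $M$ large and then $\tau$ small.

\medskip

{\em Step 2.} By dominated convergence, $e^{i\tau d}=1+i\tau d-\tau^2d^2/2+o(\tau^2)$ in $L^1$. We insert this expansion into $e_{k+1}=e^{i\tau d}\cdot(e_k\circ F)$ and integrate. The linear term vanishes because $Ld=0$, so (\ref{eq:decouple}) gives
$$
\chi_{k+1}=(1-\sigma^2\tau^2/2)\,\chi_k+o(\tau^2).
$$
Now fix $x\in\mathbb R$ and take $\tau=x/\sqrt n$. For large $n$, the factor in parentheses lies in $[0,1]$. Iterating from $\chi_0=1$, we get
$$
\int e^{ixS_nd/\sqrt n}\,dm=\Bigl(1-\frac{\sigma^2x^2}{2n}\Bigr)^n+n\cdot o(1/n)\ \longrightarrow\ e^{-\sigma^2x^2/2}.
$$
L\'evy's continuity theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
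Subtracting a constant, we may assume that $\overline h=0$. By Corollary \ref{decay2}(ii), we can define real-valued functions in $L^p\subset L^2$ by
\begin{equation}
\label{eq:gordin}
v=\sum_{n=1}^\infty L^nh,\qquad d=h+v-v\circ F .
\end{equation}
Then $Ld=Lh+Lv-v=0$ and
$$
\|S_nh-S_nd\|_2=\|v\circ F^{\circ n}-v\|_2\le2\|v\|_2 .
$$
After division by $\sqrt n$, this difference tends to $0$. Lemma \ref{martingale-clt} therefore gives the theorem with $\sigma^2(h)=\|d\|_2^2$.
\end{proof}

\section{Positivity of the Variance}
\label{sec:variance}

Suppose that $\overline h=0$ and $\sigma^2(h)=0$. Then $d=0$ in (\ref{eq:gordin}), so $h=v\circ F-v$ with $v\in L^p$. To prove part (ii) of Theorem \ref{main}, it therefore suffices to show:

\begin{theorem}
\label{coboundary}
Let $2\le p<\infty$. If there is a non-constant real-valued function $v\in L^p$ such that $h=v\circ F-v$ belongs to $W^{1/p,p}$, then $F$ is a finite Blaschke product.
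\end{theorem}

\subsection{Mean Oscillation}

For a real-valued $f\in L^p$, we measure the oscillation of $f$ as seen from a point $z\in\D$, and its average over a circle, by
$$
\varphi_f(z)=\inf_{c\in\mathbb R}\int|f-c|^p\,P_z\,dm,\qquad
Q_f(t)=\biggl(\int\varphi_f(r_t\zeta)\,dm(\zeta)\biggr)^{1/p}.
$$
As an infimum of non-negative harmonic functions, $\varphi_f$ is continuous by Harnack's inequality. By (\ref{eq:harmonic}),
\begin{equation}
\label{eq:covariance}
\varphi_{f\circ F}=\varphi_f\circ F .
\end{equation}

\begin{lemma}
\label{oscillation}
For real-valued $f,g\in L^p$ and $t>0$, we have:

{\em (i)} $Q_{f+g}(t)\le Q_f(t)+Q_g(t)$.

{\em (ii)} If $f\in W^{1/p,p}$, then $Q_f(t)\le(2/t)^{1/p}\,[f]_p$.

{\em (iii)} $Q_f(t)\to0$ as $t\to\infty$.

{\em (iv)} $Q_f(\theta t)\le Q_{f\circ F}(t)$.
\end{lemma}

\begin{proof}
(i) The number $\varphi_f(z)^{1/p}$ is the distance from $f$ to the constants in $L^p(P_z\,dm)$, so it is subadditive in $f$. Now apply Minkowski's inequality in $\zeta$.

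(ii) Choose $c=f(\zeta)$ at the point $r_t\zeta$ and use Lemma \ref{regularity}.

(iii) The choice $c=0$ shows that $Q_f(t)\le\|f\|_p$. Since Lipschitz functions lie in $W^{1/p,p}$ and are dense in $L^p$, the assertion follows from (i) and (ii).

(iv) Let $H$ solve the Dirichlet problem in the disk $B=\{|w|\le r_{\theta t}\}$ with boundary values $\varphi_f$. Each of the harmonic functions in the infimum defining $\varphi_f$ majorizes $H$ on $\partial B$, and hence on $B$. Thus $\varphi_f\ge H$ on $B$. By Lemma \ref{schwarz}, $F$ maps $\{|z|\le r_t\}$ into $B$. Using (\ref{eq:covariance}) and the mean value property of $H\circ F$ and $H$, we get
$$
Q_{f\circ F}(t)^p\ \ge\ \int H\bigl(F(r_t\zeta)\bigr)\,dm(\zeta)\ =\ H(0)\ =\ Q_f(\theta t)^p . \qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{coboundary}}

{\em Step 1.} We first pass the regularity of $h$ to $v$. Let $C=2^{1/p}[h]_p$. Since $v\circ F=v+h$, Lemma \ref{oscillation} gives
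\begin{equation}
\label{eq:recursion}
Q_v(\theta t)\ \le\ Q_{v\circ F}(t)\ \le\ Q_v(t)+Ct^{-1/p}.
\end{equation}
Apply this with $t/\theta,\,t/\theta^2,\dots$ in place of $t$. As $Q_v$ tends to $0$ at infinity, we obtain
$$
Q_v(t)\le Ct^{-1/p}\sum_{k=1}^\infty\theta^{k/p}.
$$
By the second inequality in (\ref{eq:recursion}), there is a constant $C_1$ such that $Q_{v\circ F}(t)^p\le C_1/t$ for all $t>0$.

\medskip

{\em Step 2.} Next, we pass it to $F$. Since $v$ is not constant, $\varphi_v(0)>0$. The bound $P_w\ge(1-|w|^2)/4$ shows that
$$
\varphi_v(w)\ge\frac{\varphi_v(0)}{4}\,(1-|w|^2),\qquad w\in\D .
$$
Take $w=F(r\zeta)$ and integrate over $\zeta$. By (\ref{eq:covariance}) and Step 1,
$$
\int\bigl(1-|F(r\zeta)|^2\bigr)\,dm(\zeta)\le\frac{4C_1}{\varphi_v(0)}\cdot\frac{1-r}{r},\qquad0<r<1 .
$$
Write $F(z)=\sum_{k\ge1}a_kz^k$. As $F$ is inner, $\sum|a_k|^2=1$, and the left hand side equals $\sum|a_k|^2(1-r^{2k})$. Dividing by $1-r^2$ and letting $r\to1$, we find that $\sum k|a_k|^2<\infty$.

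\medskip

{\em Step 3.} By the area formula, with pre-images counted with multiplicity,
$$
\int_\D\#F^{-1}(w)\,dA(w)=\int_\D|F'|^2\,dA=\pi\sum k|a_k|^2<\infty ,
$$
so a.e.~$w\in\D$ has finitely many pre-images. Frostman's theorem \cite[Theorem II.6.4]{garnett} says that $(F-w)/(1-\overline wF)$ is a Blaschke product for all $w\in\D$ outside a set of logarithmic capacity zero, and in particular for a.e.~$w$. For a point $w$ with both properties, it is a finite Blaschke product, and hence so is $F$. This completes the proofs of Theorems \ref{coboundary} and \ref{main}. \qed

\begin{remark}
Part (i) of Theorem \ref{main} only needs the series in (\ref{eq:gordin}) to converge in $L^2$. It therefore holds for any real-valued $h\in W^{\beta,2}$ with $\beta>0$, i.e.~whenever $\sum|k|^{2\beta}|\hat h(k)|^2<\infty$. Indeed, Parseval's identity then gives $\|h-h_t\|_2=O(t^{-\min(\beta,1)})$, and Lemma \ref{decay} applies. By contrast, the example below shows that the exponent $1/2$ cannot be lowered in part (ii).
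\end{remark}

\begin{example}
Let $F=\prod_{j\ge0}b_j$ be the Blaschke product with zeros $x_j=1-2^{-j}$. Since $1-|F|^2\le\sum(1-|b_j|^2)$,
$$
\int\bigl(1-|F(r\zeta)|^2\bigr)\,dm(\zeta)\le\sum_{j\ge0}\frac{(1-x_j^2)(1-r^2)}{1-x_j^2r^2}\le2\sum_{j\ge0}\min(2^{-j},1-r).
$$
Taking $r=1-1/N$, we see that the Taylor coefficients of $F$ satisfy $\sum_{k\ge N}|a_k|^2=O(N^{-1}\log N)$. Consequently, the non-constant function $h(z)=\re(F(z)-z)$ lies in $W^{\beta,2}$ for every $\beta<1/2$. Its Birkhoff sums telescope, so $\sigma^2(h)=0$.
\end{example}

\end{document}
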